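\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{terminology}{Terminology}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cov}{covol}

\begin{document}

\title{On uniform inhomogeneous approximation with a typical shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the sets
\[
\U_y(\tau):=\{X\in\R^{m\times n}:\ \forall N \text{ large},\ \exists (p,q)\in\Z^m\times\Z^n \text{ with } |q|\le N,\ |Xq-p-y|\le N^{-\tau}\},
\]
where the shift $y\in\R^m$ is fixed and $\tau>n/m$. Kleinbock and Wadleigh, and Das, Fishman, Simmons and Urba\'nski, asked about the size of such sets. Only bounds have been available, even for $m=n=1$. For almost every $y$ and all $\tau>n/m$, we give a closed formula for the Hausdorff dimension of $\U_y(\tau)$ when $m=1$ and when $n\ge 3m$. For all other $m,n$ we prove the same formula when $\tau$ is close to $n/m$, and when $\tau$ is close to or larger than $1+n/m$.
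\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's theorem is the starting point of uniform Diophantine approximation. For every real $m\times n$ matrix $X$ and every $N\ge1$, it provides $p\in\Z^m$ and $q\in\Z^n\setminus\{0\}$ with $|q|\le N$ and $|Xq-p|\le N^{-n/m}$, where $|\cdot|$ is the supremum norm. The inhomogeneous problem replaces the target $0$ by a shift $y\in\R^m$ and asks when
\begin{equation}\label{eq:system}
|Xq-p-y|\le N^{-\tau},\qquad |q|\le N
\end{equation}
has an integer solution for every large $N$. If $m=n=1$, this is a question about how fast the orbit of $0$ under the rotation by $X$ approaches $y$, uniformly in time.

Kleinbock and Wadleigh \cite{KW} proved a zero--one law for the set of such pairs $(X,y)$. In Section~7 of their paper they asked what happens when one of the two variables is fixed, and the dimension question was raised again in \cite[Section~5.8]{DFSU}. The case of a fixed matrix is now well understood. Kim and Liao \cite{KL} found the dimension of the set of shifts for $m=n=1$, and Kim and Neckrasov \cite{KN} recently treated arbitrary matrices.

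Much less is known for a fixed shift, that is, about the set
\[
\U_y(\tau):=\{X\in\R^{m\times n}:\ \eqref{eq:system}\text{ has a solution }(p,q)\in\Z^m\times\Z^n\text{ for all large }N\}.
\]
For $\tau<n/m$ it has full measure, and Kim and Kim \cite{KK} found the dimension of its complement. At the exponent $n/m$, Mirzadeh \cite{Mir} determined the dimension of the singular matrices for rational non-integral shifts when $m+n\ge3$. For $n=1$ and $\tau<1$, Schleischitz \cite{Sch} proved the lower bound $m\bigl(\frac{1-\tau}{1+\tau}\bigr)^2$. The best upper bound known to us above $n/m$ is due to Aggarwal \cite{Agg}. It holds also for packing dimension, and in our normalisation it reads as follows.

\begin{theorem}[Aggarwal]
For every $y\in\R^m\setminus\Z^m$ and $\tau>n/m$,
\[
\dim_H\U_y(\tau)\le m(n-1)+\frac{m}{1+\tau}.
\]
\end{theorem}

The matrices whose first column is $y$ give the trivial lower bound $m(n-1)$. To our knowledge, the exact dimension was not known for any irrational shift and any $\tau\in(n/m,1+n/m)$. Put
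\[
D(\tau):=\begin{cases}
m(n-1)+\left(\dfrac{\sqrt{m+n}-\sqrt{\tau(m\tau-n)}}{1+\tau}\right)^{2}, & \dfrac nm<\tau<1+\dfrac nm,\\[14pt]
m(n-1), & \tau\ge 1+\dfrac nm.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $m,n\ge1$. There are $\tau_1>n/m$ and $\tau_2<1+n/m$ such that the following hold for Lebesgue almost every $y\in\R^m$.
\begin{enumerate}
\item[(i)] If $m=1$ or $n\ge3m$, then $\dim_H\U_y(\tau)=D(\tau)$ for all $\tau>n/m$.
\item[(ii)] For arbitrary $m,n$, we have $\dim_H\U_y(\tau)=D(\tau)$ for all $\tau\in(n/m,\tau_1)\cup(\tau_2,\infty)$.
\item[(iii)] If $m\le4n$, then $\dim_H\U_y(\tau)\ge D(\tau)$ for all $\tau>n/m$.
\end{enumerate}
\end{theorem}

In particular, for circle rotations and a typical target, the dimension is
\[
\biggl(\frac{\sqrt2-\sqrt{\tau(\tau-1)}}{1+\tau}\biggr)^2\quad\text{for }1<\tau<2,
\]
and zero for $\tau\ge2$. This is the counterpart of the theorem of Kim and Liao with the roles of the variables exchanged. It has no homogeneous analogue: by a theorem of Khintchine, only rational numbers have homogeneous uniform exponent larger than $1$. For the same reason $\U_y(\tau)$ is countable when $m=n=1$, $\tau>1$ and $y\in\mathbb Q\setminus\Z$, so some shifts must be excluded. In general, $D(\tau)$ tends to the dimension $mn-\frac{mn}{m+n}$ of the singular matrices \cite{Cheung,DFSU} as $\tau\downarrow n/m$, and it has a square root singularity there.

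Our strategy comes from the work of Lamprinakis, Persson and Rodriguez Sponheimer \cite{LPR} on uniform recurrence, which builds on that of Bugeaud and Liao \cite{BL}. There, a uniform condition is read as a chain of fixed blocks of digits, and the overlap of two consecutive conditions is shown to fix a further block. The dimension is then found by counting free digits, and the best placement of the blocks is a geometric progression. Here each solution of \eqref{eq:system} fixes a block of digits of $X$. At a time $N$ when two different solutions are valid, their difference is an unusually good \emph{homogeneous} approximation, and this fixes the further block.

There is no symbolic coding in our setting, and many solutions can be valid at once. We handle this by averaging over $y$ and by using a weighted covolume function of the kind introduced by Eskin, Margulis and Mozes \cite{EMM}. Related functions were used for dimension bounds in \cite{KKLM,Agg}. The rates $(m-i)j$ in Lemma~\ref{lem:angles} are those of \cite{DFSU}, and our count of shifts through short lattice vectors is related to that in \cite{KN}.

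We do not settle the remaining intermediate exponents when $m\ge2$ and $n<3m$. The upper bound requires the explicit inequalities in Definition~\ref{def:adm}, and these can fail in that range.

Section~\ref{sec:lower} contains the lower bound and Section~\ref{sec:upper} the upper bound. In Section~\ref{sec:adm} we verify the inequalities and complete the proof. Since $\U_y(\tau)$ depends only on $y$ modulo $1$ and is invariant under integer translations, we assume that $y\in[0,1]^m$.

\section{Preliminaries}

Throughout, $d=m+n$, and the norm of a matrix is the largest modulus of an entry. Implied constants may depend on $m,n,\tau$ and on parameters that have been declared fixed.

\subsection{The dimension formula}
For $n/m<\tau<1+n/m$ put
\[
c=m\tau-n\in(0,m),\qquad \delta=\Bigl(\frac{\sqrt d-\sqrt{\tau c}}{1+\tau}\Bigr)^2,\qquad B=2\sqrt{\delta\tau c},
\]
so that $D(\tau)=m(n-1)+\delta$. From $d-\tau c=(1+\tau)(m-c)$ we obtain
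\begin{equation}\label{eq:id}
\delta(1+\tau)=m-c-B,\qquad\text{equivalently}\qquad m\tau+c+B=(m-\delta)(1+\tau).
\end{equation}
Moreover,
\begin{equation}\label{eq:B}
B=\frac{2\sqrt{\tau c}\,(\sqrt d-\sqrt{\tau c})}{1+\tau}\le\frac{d}{2(1+\tau)}<\frac m2 .
\end{equation}
For $\theta>1$ we have
\begin{equation}\label{eq:amgm}
\frac{c}{\theta-1}+\delta\tau(\theta-1)\ge B,
\end{equation}
with equality at $\theta_0=1+2c/B$. Hence $\delta$ is the maximum, attained at $\theta_0$, of
\[
f(\theta):=\frac{m-c-c/(\theta-1)}{1+\tau\theta}.
\]

\subsection{Lattices}
We write $v=(v_+,v_-)\in\R^m\times\R^n$ and
\[
u_Xv=(v_++Xv_-,v_-),\qquad g_av=(e^{\tau a}v_+,e^{-a}v_-),\qquad \Lambda_X=u_X\Z^d .
\]
Then $g_au_X=u_{e^{(1+\tau)a}X}\,g_a$, and $g_a\Lambda_X$ has covolume $e^{ca}$. The system \eqref{eq:system} with $N=e^a$ is solvable if and only if $g_a\Lambda_X$ has a point within distance $1$ of $(e^{\tau a}y,0)$.

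Sublattices are taken to be primitive, $L+M$ is the smallest sublattice containing $L$ and $M$, and $\{0\}$ has covolume $1$. We use the following standard facts about a lattice $\Lambda\subset\R^d$ with successive minima $\lambda_1,\dots,\lambda_d$; see \cite{Cas} and \cite[Lemma~5.6]{EMM}.
\begin{enumerate}
\item[(L1)] $\lambda_1\cdots\lambda_d\asymp\cov\Lambda$, and $\Lambda$ has a fundamental domain of diameter $O(\lambda_d)$. A lattice $L$ of rank $r$ has a non-zero vector of length $O((\cov L)^{1/r})$.
\item[(L2)] $\#\{v\in\Lambda:|v|\le t\}\ll\max_L t^{\operatorname{rank}L}/\cov L$.
\item[(L3)] $\cov(L\cap M)\cov(L+M)\le\cov L\,\cov M$.
\item[(L4)] The map $L\mapsto L^\perp$ is a bijection onto the sublattices of the dual lattice $\Lambda^*$, and $\cov L^\perp=\cov L/\cov\Lambda$.
\end{enumerate}
In the next two lemmas, $U$ is uniformly distributed in a unit cube of $\R^{m\times n}$ with a corner at $0$.

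\begin{lemma}\label{lem:first}
Let $\eta\ge1$ and $\gamma_0,\dots,\gamma_d\ge0$, with $\gamma_r=0$ for $r\le m$. Suppose that every sublattice of $\Lambda$ of rank $r$ has covolume at least $e^{\gamma_r-\eta}$, and let $0<\rho\le R$. The event that some $v\in\Lambda\setminus\{0\}$ satisfies
\[
|v_++Uv_-|\le e^\eta\rho,\qquad |v_-|\le e^\eta R
\]
is empty unless $R\ge e^{-O(\eta)}$. Its probability is at most
\[
e^{O(\eta)}(1+|\log R|)\,\rho^m\max_{m\le r\le d}R^{r-m}e^{-\gamma_r}.
\]
\end{lemma}

\begin{proof}
Such a vector satisfies $e^{-\eta}\ll|v|\ll e^\eta R$, which gives the first claim. For a given $v$ the probability is $O((e^\eta\rho/|v|)^m)$. Indeed, unless $|v|\ll e^\eta\rho$, the first inequality forces $|v_-|\gg|v|$, and $Uv_-$ has density $O(|v_-|^{-m})$. By (L2), the vectors with $|v|\asymp t$ contribute at most $e^{O(\eta)}\rho^m\max_rt^{r-m}e^{-\gamma_r}$. The terms with $r<m$ are at most $e^{O(\eta)}$ times the term with $r=m$. Now sum over dyadic $t$.
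\end{proof}

\subsection{Expanding and contracting directions}
Let $V\subset\R^d$ be a subspace of dimension $r$, with $0<r<d$. By the singular value decomposition, $V$ has an orthonormal basis
\[
(f_l\cos\varphi_l,\ f_l'\sin\varphi_l),\qquad 0\le\varphi_1\le\dots\le\varphi_r\le\pi/2 ,
\]
where the $f_l$ with $\cos\varphi_l\ne0$ are orthonormal, and so are the $f'_l$ with $\sin\varphi_l\ne0$. Given $s\ge1$ and $0<t<s$, put
\[
t_l=\min\Bigl\{s,\frac{-\log\cos\varphi_l}{1+\tau}\Bigr\},\qquad i(t)=\#\{l:t_l\le t\},\qquad j(t)=r-i(t).
\]
Then $i(t)\le m$ and $j(t)\le n$. These numbers count the expanding and contracting directions of $g_tV$. All integrals of $i$ and $j$ below are over $t\in(0,s)$.

\begin{lemma}\label{lem:angles}
\begin{enumerate}
\item[(a)] The map $g_s$ multiplies volumes in $V$ by a factor $\asymp\exp\int(\tau i-j)$.
\item[(b)] The set of $z\in\R^m$ with $|z|\ll1$ and $\operatorname{dist}((e^{\tau t}z,0),g_tV)\ll1$ for all $t\in[0,s]$ can be covered by $O(\exp\int\tau i)$ balls of radius $e^{-\tau s}$.
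\item[(c)] Let $V=u_UV_0$ and let $F$ be a fixed function of two integers. Then, uniformly in $V_0$,
\[
\E\exp\int F(i,j)\ll s^d\exp\Bigl(s\max\bigl\{F(i,j)-(1+\tau)(m-i)j\bigr\}\Bigr),
\]
where the maximum is over $0\le i\le m$ and $0\le j\le n$ with $i+j=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The images of the basis vectors under $g_t$ are orthogonal. For $t=s$ their lengths are $\asymp e^{\tau(s-t_l)-t_l}$, which gives (a).

In (b), the component of $z$ orthogonal to all $f_l$ with $\cos\varphi_l\neq0$ is $O(e^{-\tau s})$. For each such $l$ we claim that $|z\cdot f_l|\ll e^{-\tau t_l}$. If $\sin\varphi_l<1/2$, then $t_l\ll1$ and this is clear. Otherwise, the angle between $(f_l,0)$ and $g_{t_l}V$ has tangent $e^{-(1+\tau)t_l}\tan\varphi_l\ge\sin\varphi_l\ge1/2$. The planes spanned by $(f_l,0)$ and $(0,f_l')$ are mutually orthogonal, so the condition at $t=t_l$ gives the claim. Hence $O(\prod_le^{\tau(s-t_l)})$ balls suffice.

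For (c), let the columns of $P$ be an orthonormal basis of $V_0$. The numbers $\cos\varphi_l$, $l\le p:=\min\{m,r\}$, are comparable to the singular values of $(I\,|\,U)P$. This remains true after multiplication on the left by an independent matrix $S$, uniformly distributed in a small neighbourhood of $I$. The matrix $(S\,|\,SU)$ has bounded density and bounded support. Therefore the law of $(S\,|\,SU)P$ is at most a constant times that of a standard Gaussian $m\times r$ matrix. By \cite[Theorem~3.2.18]{Mui}, the singular values $\sigma_1\ge\dots\ge\sigma_p$ of the latter have density proportional to
\[
e^{-\sum\sigma_l^2/2}\prod_l\sigma_l^{|m-r|}\prod_{l<l'}(\sigma_l^2-\sigma_{l'}^2)\le\prod_l\sigma_l^{m+r-2l}.
\]
Divide the outcomes into $O(s^d)$ classes according to the integer parts of the $t_l$. Within a class, the integrals vary by $O(1)$. By the density bound, the probability of a class is
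\[
\ll\exp\Bigl(-(1+\tau)\sum_{l\le p}(m+r-2l+1)t_l\Bigr)=\exp\Bigl(-(1+\tau)\int(m-i)j\Bigr).
\]
Summing over the classes proves (c).
\end{proof}

\section{Lower bound}\label{sec:lower}

Fix $\tau\in(n/m,1+n/m)$ with $B\le2n$. The aim of this section is to show that, for almost every $y$,
\begin{equation}\tag{I}\label{I}
\dim_H\U_y(\tau')\ge D(\tau)\qquad\text{for all }\tau'<\tau .
\end{equation}

We write $X=(x\,|\,Y)$, where $x$ is the first column, and construct a Cantor set of columns $x$ for almost every $\omega=(Y,y)\in[0,1]^{m\times(n-1)}\times[0,1]^m$. The solutions will have heights close to $H_k=e^{\theta^k}$. In base $e$, the $k$-th solution fixes the digits of $x$ between the positions $(1+\tau)\theta^k$ and $(1+\tau\theta)\theta^k$. Its difference with the previous solution also fixes those between $\frac dm\theta^k$ and $(1+\tau)\theta^k$. The remaining digits are free.

\begin{proof}[Proof of \eqref{I}]
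Fix $\theta>\theta_0$. Since $B\le2n$ and $B<m-c$,
\begin{equation}\label{eq:theta}
\theta-1>\frac cn,\qquad\theta-1>\frac{c}{m-c}>\frac cm .
\end{equation}
Let $k_0$ be large; implied constants do not depend on it. Put $H_{k_0-1}=1$ and, for $k\ge k_0$,
\[
H_k=e^{\theta^k},\qquad E_k=e^{k^2},\qquad \varepsilon_k=H_k^{-\tau},\qquad r_{k-1}=\varepsilon_k/H_{k-1}.
\]
Define $\ell_k$ by $(\ell_kH_k)^mH_k^n=E_k^{2d-1}$, so that $\ell_k=H_k^{-d/m+o(1)}$. By \eqref{eq:theta} and $n/m<\tau<d/m$, each of
\[
r_{k-1},\quad \ell_k,\quad \varepsilon_k/H_k,\quad r_k
\]
exceeds the next by at least a fixed positive power of $H_k$.

\smallskip
\emph{The construction.} Call $Z\in\ell_k\Z^{m\times n}$ \emph{good} if the lattice
\[
\Lambda^k_Z=\Bigl\{\Bigl(\frac{Zq-p}{\ell_kH_k},\frac q{H_k}\Bigr):(p,q)\in\Z^d\Bigr\}
\]
has $\lambda_1\ge E_k^{-2}$. Its covolume is $E_k^{1-2d}$, so (L1) then gives $\lambda_d\ll E_k^{-1}$. For each good $Z$ we can therefore fix $w(Z)=(p,q)$ with
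\[
|Zq-p|\le\ell_kH_k/8,\qquad |q-H_ke_1|\le H_k/(8n).
\]

Let $O_k=10\ell_k\Z^m\cap[-r_{k-1},r_{k-1}]^m$ and $M_k=\#O_k\asymp(r_{k-1}/\ell_k)^m$. Choose $o_k\in O_k$ uniformly and independently. Start from $(p_{k_0-1},q_{k_0-1})=(0,e_1)$ and $x_{k_0-1}=y$. At step $k$, let $Z_k$ be the point of $\ell_k\Z^{m\times n}$ nearest to
\[
X_k=(x_{k-1}+o_k\,|\,Y),
\]
with a fixed rule for ties. If $Z_k$ is not good, the construction \emph{fails}. Otherwise, define $(p_k,q_k)$ and $x_k$ by
\[
(p_k,q_k)=(p_{k-1},q_{k-1})+w(Z_k),\qquad (x_k\,|\,Y)q_k=p_k+y .
\]
By induction, $|q_k-H_ke_1|\le H_k/(4n)$. We have
\[
|X_kq_k-p_k-y|\le2\varepsilon_k+\tfrac18\ell_kH_k+\tfrac9{16}\ell_kH_k\le\tfrac34\ell_kH_k ,
\]
and therefore
\begin{equation}\label{eq:move}
|x_k-x_{k-1}-o_k|\le\ell_k .
\end{equation}
If the construction never fails, then $x_k$ converges to a point $x$ with $|x-x_k|\le2r_k$. Thus $|q_k|\le2H_k$ and $|(x\,|\,Y)q_k-p_k-y|\le4H_{k+1}^{-\tau}$. It follows that $(x\,|\,Y)\in\U_y(\tau')$ for all $\tau'<\tau$.

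\smallskip
\emph{The block fixed by the overlap.} For a good $Z\in\ell_k\Z^{m\times n}$ with $w(Z)=(p,q)$, let
\[
S(Z)=\{X:|X-Z|\le2\ell_k,\ |Xq-p|\le5\varepsilon_k\},\qquad V_k=\ell_k^{m(n-1)}(\varepsilon_k/H_k)^m .
\]
This slab has volume $O(V_k)$ and contains $O(V_k\ell_{k+1}^{-mn})$ points of $\ell_{k+1}\Z^{m\times n}$. For $Z=Z_k$, subtracting the equations for $x_k$ and $x_{k-1}$ gives $|(x_k\,|\,Y)q-p|\le4\varepsilon_k$. Hence both $X_{k+1}$ and $Z_{k+1}$ lie in $S(Z_k)$.

Let $F_{k+1}$ be the set of matrices whose nearest point in $\ell_{k+1}\Z^{m\times n}$ is not good. We claim that, for good $Z$,
\begin{equation}\label{eq:bad}
\operatorname{Leb}(F_{k+1}\cap S(Z))\ll\theta^kE_{k+1}^{-1}V_k .
\end{equation}
Write $X=Z+\ell_kU$ and $\Lambda=\Lambda_Z^k$, and let $w\in\Lambda$ be the vector given by $w(Z)$. Put
\[
\rho=\frac{\ell_{k+1}H_{k+1}}{E_{k+1}^2\ell_kH_k},\qquad R=\frac{H_{k+1}}{E_{k+1}^2H_k},\qquad\eta=\frac{\varepsilon_k}{\ell_kH_k}.
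\]
Then $\rho^mR^n=E_{k+1}^{-1}\cov\Lambda$. Up to $o(1)$, the logarithms of $\rho,R,\eta$ in base $H_k$ are $-(\theta-1)n/m$, $\theta-1$ and $-c/m$. So by \eqref{eq:theta}, both $\rho/\eta$ and $1/(\eta R)$ are at most a fixed negative power of $H_k$.

If $X\in F_{k+1}$, then some $v\in\Lambda\setminus\{0\}$ has
\[
|v_++Uv_-|\ll\rho,\qquad|v_-|\le R .
\]
Replace the first column of $U$ by the coordinate $\chi=w_++Uw_-$. The Jacobian is $\asymp1$, and the slab lies in the box where $|\chi|\le5\eta$ and the other columns have norm at most $2$. It is enough to bound the probability of $F_{k+1}$ in this box by $O(\theta^k/E_{k+1})$.

Write $v=\alpha w+v'$, where the first coordinate of $v'_-$ is zero, and put $\|v\|=\max\{\eta|\alpha|,|v'|\}$. Since
\[
v_++Uv_-=\alpha\chi+v'_++Uv'_- ,
\]
the argument of Lemma~\ref{lem:first} shows that a given $v$ contributes $O((\rho/\|v\|)^m)$. Only vectors with $|\alpha|,|v'|\ll R$ matter. We divide them into three groups.
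\begin{itemize}
\item For $1\le t\ll R$ there are $O(t^{d-1}R/\cov\Lambda)$ such vectors with $\|v\|\asymp t$, because $\lambda_d\ll1$. They contribute $O(\rho^mR^n/\cov\Lambda)=O(E_{k+1}^{-1})$, and there are $O(\theta^k)$ dyadic values of $t$.
\item There are $O(1/(\eta\cov\Lambda))$ vectors with $\|v\|\le1$. If $v$ is not parallel to $w$, then $|v'|\gg|v\wedge w|\gg\lambda_1^2\ge E_k^{-4}$. These vectors contribute $O(E_k^{4m}/(\eta R^n))$.
\item Among the vectors parallel to $w$, it is enough to consider a shortest one. It has $|\alpha|\gg E_k^{-2}$ and contributes $O((E_k^2\rho/\eta)^m)$.
\end{itemize}
The last two contributions are bounded by a negative power of $H_k$. This proves \eqref{eq:bad}.

\smallskip
\emph{The probability of failure.} Now let $\omega$ also be uniformly distributed. Then $X_{k_0}$ is uniform modulo $1$, so failure at step $k=k_0$ has probability
\[
\ll(E_k^{-2}H_k)^n(E_k^{-2}\ell_kH_k)^m=E_k^{-1}.
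\]

For step $k+1$, fix a possible sequence $Z_{k_0},\dots,Z_k$ of good points. It determines all $(p_j,q_j)$, $j\le k$, and hence determines the $x_j$ as functions of $\omega$. For a given $\omega$, at most one choice of $o_{k_0},\dots,o_k$ produces this sequence, since $O_j$ is $10\ell_j$-separated. For each $o_{k+1}$, the map $\omega\mapsto X_{k+1}$ is affine with Jacobian $\asymp H_k^{-m}$. By \eqref{eq:bad}, the probability of following this sequence and then failing is
\[
\ll(M_{k_0}\cdots M_k)^{-1}H_k^m\,\theta^kE_{k+1}^{-1}V_k .
\]
There are at most $C^k\ell_{k_0}^{-mn}\prod_{j=k_0}^{k-1}V_j\ell_{j+1}^{-mn}$ possible sequences, for a constant $C$. Since
\[
V_j\ell_j^{-mn}M_j^{-1}\asymp(H_{j-1}/H_j)^m ,
\]
the product telescopes, and failure at step $k+1$ has probability at most $e^{O(k)-k^2}$. The total probability of failure thus tends to $0$ as $k_0\to\infty$. Consequently, for almost every $\omega$ there is a $k_0$ for which the construction succeeds with positive probability.

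\smallskip
\emph{The dimension.} Fix such $\omega$ and $k_0$, and let $\mu$ be the distribution of $x$ on the event of success. By \eqref{eq:move}, two successful sequences $(o_k)$ which first differ at index $j$ have limits at distance at least $6\ell_j$.

Consider a ball of radius $t\in[\ell_{k+1},\ell_k)$. All sequences with limit in the ball agree up to index $k$, and they use $O((t/\ell_{k+1})^m)$ values of $o_{k+1}$. For $0<\xi\le m$, the measure of the ball is therefore
\[
\ll(M_{k_0}\cdots M_k)^{-1}\min\{1,(t/r_k)^m\}\le(M_{k_0}\cdots M_k)^{-1}r_k^{-\xi}\,t^\xi .
\]
We have $\log M_j\sim((m-c)(\theta-1)-c)\theta^{j-1}$ and $-\log r_k=(1+\tau\theta)\theta^k$. Hence
\[
\lim_{k\to\infty}\frac{\log(M_{k_0}\cdots M_k)}{-\log r_k}=f(\theta).
\]
By the mass distribution principle, the set of limit points has dimension at least $f(\theta)$.

Finally, a Borel set in $\R^{m}\times\R^{b}$ whose fibres over almost every point of $[0,1]^b$ have dimension at least $\xi$ has dimension at least $\xi+b$ \cite[Theorem~7.7]{Mat}. Together with Fubini's theorem, this gives $\dim_H\U_y(\tau')\ge m(n-1)+f(\theta)$ for almost every $y$ and all $\tau'<\tau$. Let $\theta\downarrow\theta_0$ along a sequence.
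\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{definition}\label{def:adm}
Let $n/m<\tau<1+n/m$ and $\kappa=c/\max\{1,B\}$. We call $\tau$ \emph{admissible} if
\begin{equation}\tag{A0}
B\le n,\qquad(d-1)\kappa+\tau\ge2c+B,
\end{equation}
and there is a number $\beta\ge0$ such that
\begin{align}
(\beta-1)\tau&\ge c+B,\tag{A1}\\
d-\beta&\ge B,\tag{A2}\\
(n+1-\beta)\tau+\beta\kappa&\ge2c+B,\tag{A3}\\
\beta-n+\beta\kappa&\ge2c+B.\tag{A4}
\end{align}
\end{definition}

Fix an admissible $\tau$ and such a $\beta$. The aim of this section is to show that, for almost every $y$,
\begin{equation}\tag{II}\label{II}
\dim_H\U_y(\tau)\le D(\tau).
\end{equation}

We divide time into gaps, during which the solution of \eqref{eq:system} cannot change, and crowded steps, during which it may. We estimate the average size of a cover across both kinds of interval, and then choose a favourable scale. Two elementary lemmas come first. By \eqref{eq:B} and (A0),
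\begin{equation}\label{eq:kappa}
\kappa\min\{m,n\}\ge c,\qquad d\kappa\ge2c,\qquad B\kappa\le c .
\end{equation}
Put $\kappa_r=\max\{0,c-\kappa(d-r)\}$.

\begin{lemma}\label{lem:G}
For integers $0\le i\le m$ and $0\le j\le n$ with $0<i+j<d$,
\[
G(i,j):=(1+\tau)(m-i)j-\tau i-\beta(j-\tau i+\kappa_{i+j})\ge c+B .
\]
\end{lemma}

\begin{proof}
The function $G$ is concave in each variable separately. It therefore suffices to check the points $(1,0)$, $(m,0)$, $(0,1)$, $(0,n)$, $(m-1,n)$ and $(m,n-1)$. We have $\kappa_r=0$ for $r\le\max\{m,n\}$, and $\kappa_{d-1}=c-\kappa$. Hence
\begin{gather*}
G(i,0)=i(\beta-1)\tau,\qquad G(0,j)=j(d+c-\beta),\\
G(m-1,n)=(n+1-\beta)\tau+\beta\kappa-c,\qquad G(m,n-1)=\beta-n+\beta\kappa-c .
\end{gather*}
Now apply (A1)--(A4).
\end{proof}

\begin{lemma}\label{lem:select}
Given $C,\varepsilon>0$, there is an integer $K\ge2$ with the following property. Let $0<A=a_0<\dots<a_N=KA$ and $\Delta_k=a_{k+1}-a_k$. Suppose that some of the intervals $[a_k,a_{k+1}]$ are marked as gaps, and that $\Delta_k\le a_k$ for the others. Put $W_0=CA$ and
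\[
W_{k+1}=\begin{cases}W_k+(B\Delta_k-ca_k)^+,&\text{if $[a_k,a_{k+1}]$ is a gap},\\ W_k,&\text{otherwise}.\end{cases}
\]
Then there is $k<N$ such that either $W_k\le\varepsilon a_k$, or $[a_k,a_{k+1}]$ is a gap and $W_k-\delta\tau\Delta_k\le\varepsilon a_k$.
\end{lemma}

\begin{proof}
Suppose not, and put $z_k=W_k/a_k$, so that $z_k>\varepsilon$ for $k<N$. For a gap, \eqref{eq:amgm} with $\theta=a_{k+1}/a_k$ gives
\[
B-ca_k/\Delta_k\le\delta\tau\Delta_k/a_k<z_k-\varepsilon .
\]
Thus $W_{k+1}-W_k\le(z_k-\varepsilon)\Delta_k$ for every interval, which means that $z_{k+1}\le z_k-\varepsilon\Delta_k/a_{k+1}$. In particular $z_k\le C$, and so $a_{k+1}/a_k\le\Theta:=2+C/(\delta\tau)$. Therefore
\[
0<z_N\le C-\frac\varepsilon\Theta\sum_k\frac{\Delta_k}{a_k}\le C-\frac\varepsilon\Theta\log K ,
\]
which is false for large $K$.
\end{proof}

\begin{proof}[Proof of \eqref{II}]
Fix $\varepsilon>0$. Let $K$ be given by Lemma~\ref{lem:select}, for a constant $C=C_2$ which is specified below and does not depend on $\varepsilon$ or $K$. For a large integer $N_0$ put
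\[
s=\frac{N_0\log2}{1+\tau},\qquad A=N_0s,\qquad\ell=A^{2/3},\qquad\mathcal A=\{A,A+s,\dots,KA\}.
\]
Then $s\asymp A^{1/2}$. All $o(\cdot)$ terms refer to $N_0\to\infty$ and are uniform in the other variables. Let $\U^A_y$ be the set of $X\in[0,1)^{m\times n}$ for which \eqref{eq:system} is solvable for all $N\ge e^A$. We shall cover this set.

Regard $X$ as uniformly distributed. For $a\in\mathcal A$, let $Q_a$ be the dyadic cube of side $e^{-(1+\tau)a}$ containing $X$, let $X_a$ be its lower corner, and put $\Lambda_a=g_a\Lambda_{X_a}$. Given $Q_a$, the matrix $U=e^{(1+\tau)a}(X-X_a)$ is uniform in the unit cube. For $a+\Delta\in\mathcal A$,
\begin{equation}\label{eq:flow}
g_{a+\Delta}\Lambda_X=g_\Delta u_U\Lambda_a,\qquad\Lambda_{a+\Delta}=u_{U'}g_\Delta u_U\Lambda_a,\quad|U'|\le1 .
\end{equation}
We identify the sublattices of all these lattices with those of $\Z^d$. The covolume of $L$ in $\Lambda_a$ is denoted by $\cov_aL$, and $L$ is called \emph{proper} if its rank is neither $0$ nor $d$.

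\smallskip
\emph{The weight.} Let $C_1$ be a large constant, and let $h$ be one of the numbers $C_1\ell,2C_1\ell,\dots,(J+1)C_1\ell$, where $J=\lfloor A^{1/6}\rfloor$. Thus $s=o(h)$ and $h=o(A)$. For $L$ of rank $r$, define
\begin{gather*}
b_r(a)=\max\{hr,\ ca-(\kappa a-h)(d-r)\}-3C_1s\,r(d-r),\\
\psi_a(L)=b_r(a)-\log\cov_aL,\qquad\Psi_a=\max_L\psi_a(L).
\end{gather*}
By \eqref{eq:kappa}, $\psi_a(\{0\})=\psi_a(\Z^d)=0$, so $\Psi_a\ge0$. By \eqref{eq:flow}, we can choose $C_1$ so that
\begin{equation}\label{eq:lip}
|\psi_a(L)-\psi_{a'}(L)|\le C_1|a-a'|\qquad\text{for all $L$ and all }a,a'\in\mathcal A .
\end{equation}
The weight has two further properties.
\begin{enumerate}
\item[(P1)] In each rank, at most one $L$ has $\psi_a(L)>\Psi_a-3C_1s$.
\item[(P2)] If $\psi_a(L)=\Psi_a$, then $L$ contains all vectors of $\Lambda_a$ of length at most $e^{h/2}$.
\end{enumerate}
For (P1), note that the second differences of $r\mapsto b_r(a)$ are at least $6C_1s$. By (L3), distinct $L,M$ of equal rank therefore satisfy
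\[
\psi_a(L)+\psi_a(M)\le\psi_a(L\cap M)+\psi_a(L+M)-6C_1s\le2\Psi_a-6C_1s .
\]
For (P2), note that $b_{r+1}-b_r\ge h-O(s)$. Adjoining a vector of length at most $e^{h/2}$ outside $L$ would increase $\psi_a$.

\begin{terminology}
A time $a\in\mathcal A$ is \emph{crowded} if $\Psi_a>0$, and \emph{clear} otherwise. An interval $[a,a+s]$ is a \emph{crowded step} if $a+s$ is crowded. A maximal union of consecutive steps that are not crowded is a \emph{gap}. The crowded steps and the gaps partition $[A,KA]$ into intervals $[a_k,a_{k+1}]$. A gap is \emph{short} if its length is less than $\ell$.
\end{terminology}

We choose $h$, depending on $X$, so that short gaps are negligible. Let $\mathcal D_h$ be the set of crowded times for the parameter $h$. Increasing $h$ by $C_1\ell$ increases $\psi_a(L)$ by at least $C_1\ell$ for every proper $L$. By \eqref{eq:lip}, $\mathcal D_{h+C_1\ell}$ contains all times of $\mathcal A$ within distance $\ell$ of $\mathcal D_h$. Take the first $h$ with
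\[
\#(\mathcal D_{h+C_1\ell}\setminus\mathcal D_h)\le\#\mathcal A/J .
\]
Then the short gaps, apart from the last interval of the partition, have total length $o(A)$.

We call $(h,\mathcal D_h)$ the \emph{record} of $X$. There are at most $J2^{\#\mathcal A}=e^{o(A)}$ records. Fix one that occurs, and let $\mathcal E_a$ be the union of the cubes $Q_a$ containing a matrix with this record.

\smallskip
\emph{Counting shifts.} For a cube $Q_a$, let $\mathcal Y(Q_a)$ be the set of $y\in[0,1]^m$ such that, for some matrix in $Q_a$, the system \eqref{eq:system} is solvable for all $N\in[e^A,e^a]$. Fix a minimal cover of $\mathcal Y(Q_a)$ by balls of radius $e^{-\tau a}$, and let $\nu_a$ be their number. Put
\[
I_a=\E\bigl[1_{\mathcal E_a}\,\nu_a\,e^{\beta\Psi_a}\bigr].
\]
Since $\nu_A\ll e^{m\tau A}$ and $\Psi_A\ll A$, we can fix $C_2>0$ with $I_A\le e^{(C_2-c-B)A}$.

Let $L$ maximise $\psi_{a+s}$, taking $L=\{0\}$ if $a+s$ is clear. Let $V$ be the span of $L$ in $u_U\Lambda_a$. We claim that
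\begin{equation}\label{eq:nu}
\nu_{a+s}\ll\nu_a\exp\int\tau i ,
\end{equation}
where $i$ is associated with $V$, and $i=0$ if $L=\{0\}$.

Indeed, let $y,y'\in\mathcal Y(Q_{a+s})$ lie in the same ball of the cover of $\mathcal Y(Q_a)$, and put $z=e^{\tau a}(y-y')$. The maps $u_{U'}$ fix $\R^m\times\{0\}$. So for each $t\in[0,s]$, the lattice $g_{a+t}\Lambda_X$ has points within $O(1)$ of both $(e^{\tau(a+t)}y,0)$ and $(e^{\tau(a+t)}y',0)$. Their difference is within $O(1)$ of $(e^{\tau t}z,0)$. The corresponding vector of $\Lambda_{a+s}$ has length $e^{O(s)}$, so it belongs to $L$ by (P2). If $L=\{0\}$, this gives $|z|\ll e^{-\tau s}$. Otherwise we apply Lemma~\ref{lem:angles}(b). This proves \eqref{eq:nu}.

\smallskip
\emph{Crowded steps.} Suppose that $a+s$ is crowded. The maximiser $L$ is then proper, and $\psi_a(L)\ge\Psi_a-2C_1s$ by \eqref{eq:lip}. By (P1), it is one of at most $d-1$ sublattices determined by $Q_a$. If its rank is $r$, then $b_r(a+s)-b_r(a)\le\kappa_rs$, and Lemma~\ref{lem:angles}(a) gives
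\[
\Psi_{a+s}\le\Psi_a+\int(j-\tau i+\kappa_r)+O(1).
\]
Apply Lemma~\ref{lem:angles}(c) to each candidate, with $F(i,j)=\tau i+\beta(j-\tau i+\kappa_r)$. Together with \eqref{eq:nu} and Lemma~\ref{lem:G}, this yields
\begin{equation}\label{eq:crowded}
I_{a+s}\ll s^de^{-(c+B)s}I_a .
\end{equation}

\smallskip
\emph{Gaps.} Let $[a,a+\Delta]$ be a gap which is not the last interval. On $\mathcal E_{a+\Delta}$ we have $\Psi_{a+\Delta}=0$, and $\nu_{a+\Delta}\le e^{o(\Delta)}\nu_a$ by \eqref{eq:nu}. Hence $I_{a+\Delta}\le e^{o(\Delta)}I_a$. If the gap is not short, we show that
\begin{equation}\label{eq:gap}
I_{a+\Delta}\le\exp\bigl(-c\Delta-\min\{ca,B\Delta\}+o(\Delta)\bigr)I_a .
\end{equation}
Here $\Delta\ge\ell$, so $s=o(\Delta)$. We first note that, for integers $0\le i\le d$,
\begin{equation}\label{eq:elem}
i\Delta+(ca-i\kappa a-dh)^+\ge\min\{ca,B\Delta\}-o(\Delta).
\end{equation}
This is clear if $i\ge B$. If $i<B$, then \eqref{eq:kappa} gives
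\[
i\Delta+ca-i\kappa a\ge(i/B)B\Delta+(1-i/B)ca .
\]
When $B\Delta\ge ca/2$, we have $h=o(\Delta)$ and \eqref{eq:elem} follows. Otherwise the right-hand side exceeds $B\Delta$ by at least $(1-i/B)ca/2\ge dh$.

In the record, $a+s$ is clear and $a+\Delta+s$ is crowded. By \eqref{eq:lip}, we have $\Psi_a\le C_1s$ on $\mathcal E_a$. Likewise, on $\mathcal E_{a+\Delta}$ some proper $L$, of rank $r$ say, has $\psi_{a+\Delta}(L)\ge-C_1s$. We bound the probability of this event, given $Q_a\subset\mathcal E_a$, according to which term attains the maximum in $b_r(a+\Delta)$.

Suppose it is the first term. By (L1), $\Lambda_{a+\Delta}$ has a non-zero vector of length at most $e^{h+O(s)}$. Since $\Psi_a\le C_1s$, Lemma~\ref{lem:first} applies to $e^{-h}\Lambda_a$ with
\[
\eta=O(s),\qquad\rho=e^{-\tau\Delta},\qquad R=e^\Delta,\qquad\gamma_{d-i}=(ca-i\kappa a-dh)^+ .
\]
The $\gamma_{d-i}$ with $i\ge n$ vanish by \eqref{eq:kappa}. The probability is thus at most
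\[
\max_{0\le i\le n}\exp\bigl(-c\Delta-i\Delta-\gamma_{d-i}+o(\Delta)\bigr),
\]
and \eqref{eq:elem} gives the factor in \eqref{eq:gap}.

Suppose it is the second term. By (L4) and (L1), $\Lambda^*_{a+\Delta}$ has a non-zero vector of length at most $e^{h-\kappa(a+\Delta)+O(s)}$. This means that some non-zero $v\in\Lambda'=e^{\kappa a-h}\Lambda_a^*$ satisfies
\[
|v_--U^{T}v_+|\le e^{O(s)}\rho,\qquad|v_+|\le e^{O(s)}R,\qquad\text{where }\rho=e^{-(1+\kappa)\Delta},\ R=e^{(\tau-\kappa)\Delta}.
\]
By (L4) and $\Psi_a\le C_1s$, all proper sublattices of $\Lambda'$ have covolume at least $e^{-O(s)}$. Also $\cov\Lambda'=e^{\gamma}$, where $\gamma=(d\kappa-c)a-dh\ge0$. Apply Lemma~\ref{lem:first} with $m$ and $n$ exchanged. The event is empty unless $R\ge e^{-O(s)}$, and its probability is at most $e^{o(\Delta)}\max\{\rho^nR^{m-1},\rho^nR^me^{-\gamma}\}$. By (A0) and \eqref{eq:kappa},
\begin{gather*}
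\rho^nR^{m-1}=e^{-((d-1)\kappa+\tau-c)\Delta}\le e^{-(c+B)\Delta},\\
\rho^nR^me^{-\gamma}=e^{-(d\kappa-c)(a+\Delta)+dh}\le e^{-c\Delta-(ca-dh)} .
\end{gather*}
Together with \eqref{eq:elem} for $i=0$, this completes the proof of \eqref{eq:gap}.

\smallskip
\emph{The cover.} Define $W_k$ as in Lemma~\ref{lem:select}, with $C=C_2$. Note that
\[
c\Delta+\min\{ca,B\Delta\}=(c+B)\Delta-(B\Delta-ca)^+ .
\]
There are $O(A/s)$ crowded steps, and the short gaps involved have total length $o(A)$. So \eqref{eq:crowded} and \eqref{eq:gap} give
\begin{equation}\label{eq:I}
I_{a_k}\le\exp\bigl(W_k-(c+B)a_k+o(A)\bigr)\qquad\text{whenever }a_k<KA .
\end{equation}
Take the index $k$ provided by Lemma~\ref{lem:select}, which depends only on the record. Write $a=a_k$ and $\Delta=\Delta_k$. For each $y$, we cover the matrices of $\U_y^A$ having this record in one of two ways.

\emph{Case 1: $W_k\le\varepsilon a$.} Put $T=(1+\tau)a$. Keep those cubes $Q_a\subset\mathcal E_a$ for which $y$ lies in one of the $\nu_a$ balls. They have side $e^{-T}$. By \eqref{eq:I} and \eqref{eq:id}, the integral over $y$ of their number is
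\[
\ll e^{mnT-m\tau a}I_a\le\exp\bigl(D(\tau)T+W_k+o(A)\bigr).
\]

\emph{Case 2: $[a,a+\Delta]$ is a gap and $W_k-\delta\tau\Delta\le\varepsilon a$.} Here we cover up to the end of the block fixed by the current solution. Put $T=a+\tau(a+\Delta)$.

Let $X\in\U_y^A$ have the given record, and let $a'\in\mathcal A\cap(a,a+\Delta]$. Solutions of \eqref{eq:system} for $N=e^{a'-s}$ and $N=e^{a'}$ differ by a vector of $\Lambda_{a'}$ of length $e^{O(s)}$. Since $a'$ is clear, they coincide by (P2). Hence a single pair $(p,q)$ satisfies
\[
|q|\le e^a,\qquad|Xq-p-y|\le e^{-\tau(a+\Delta)} .
\]
This pair is determined by $Q_a$ and a ball of the cover of $\mathcal Y(Q_a)$ containing $y$. Indeed, two such pairs differ by a vector of $\Lambda_a$ of length $O(1)$, which is zero by (P2) at time $a+s$. Each $Q_a\subset\mathcal E_a$ therefore has a list of at most $\nu_a$ pairs, independent of $y$.

Divide $Q_a$ into $O(e^{mn\tau\Delta})$ cubes of side at most $e^{-T}$. Keep a cube with corner $X'$ if $|X'q-p-y|\le(n+1)e^{-\tau(a+\Delta)}$ for some pair in the list. By \eqref{eq:I} and \eqref{eq:id}, the integral over $y$ of the number of cubes kept is
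\[
\ll e^{mnT-m\tau(a+\Delta)}I_a\le\exp\bigl(D(\tau)T+W_k-\delta\tau\Delta+o(A)\bigr).
\]

In both cases $T\ge a\ge A$, and the integral is at most $\exp((D(\tau)+\varepsilon)T+o(A))$. Taking the union over all records, we obtain covers $\mathcal C_y^A$ of $\U_y^A$ by cubes of side at most $e^{-A}$, with
\[
\int_{[0,1]^m}\sum_{Q\in\mathcal C_y^A}(\operatorname{diam}Q)^{D(\tau)+2\varepsilon}\,dy\le e^{-\varepsilon A+o(A)} .
\]
This is summable over $N_0$, so the inner sum tends to $0$ for almost every $y$. The sets $\U_y^A$ increase to $\U_y(\tau)\cap[0,1)^{m\times n}$. Hence $\dim_H\U_y(\tau)\le D(\tau)+2\varepsilon$ for almost every $y$. Let $\varepsilon\to0$ along a sequence.
\end{proof}

\section{Admissible exponents}\label{sec:adm}

\begin{lemma}\label{lem:adm}
If $m=1$ or $n\ge3m$, then every $\tau\in(n/m,1+n/m)$ is admissible. For arbitrary $m,n$, every $\tau$ in this interval which is sufficiently close to one of its endpoints is admissible.
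\end{lemma}

\begin{proof}
Suppose first that $m=n=1$. Then $\kappa=c=\tau-1$, and $B(1+\tau)\le1$ by \eqref{eq:B}. Take $\beta=2-B$. Conditions (A2) and (A3) are equalities, (A1) and (A4) both reduce to $B(1+\tau)\le1$, and (A0) reduces to $B\le1$.

If $m=1$ and $n\ge2$, then $B<1/2$, $\kappa=c<1$ and $\tau>2$. All the conditions are immediate for $\beta=n+1/2$.

Now let $m\ge2$ and $n\ge3m$, so that $\tau>3$. Take $\beta=n+1/2\le d-1$. Conditions (A1), (A2) and $B\le n$ follow from $c+B<m$ and $B<m/2$. The remaining ones follow from
\begin{equation}\label{eq:last}
\tfrac12+\beta\kappa\ge2c+B .
\end{equation}
To prove this, put $z=\sqrt{\tau c}$. Since $\tau>n/m>1$,
\[
4\delta\tau+2B=\frac{4(\sqrt d-z)(\tau\sqrt d+z)}{(1+\tau)^2}\le\frac{4d\tau}{(1+\tau)^2}\le\frac{4mn}d\le n .
\]
If $B\ge1$, then $\beta\kappa\ge(4\delta\tau+2B)c/B=B+2c$. If $B<1$, then $\kappa=c$ and $\beta-2\ge n/2\ge2\delta\tau$, so
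\[
\tfrac12+(\beta-2)c\ge\sqrt{2(\beta-2)c}\ge B .
\]
This proves \eqref{eq:last}.

It remains to consider the endpoints when $m\ge2$. At both of them $B\to0$, so $\kappa=c$ nearby. It is enough that the inequalities be strict in the limit. As $\tau\to n/m$ we have $c\to0$, and $\beta=n+1/2$ works. As $\tau\to d/m$ we have $c\to m$, and (A0) is strict because $d\ge3$. For $\beta=d$, the strict forms of (A1), (A3) and (A4) become
\[
(d-1)d>m^2,\qquad(d-2)m^2>(m-1)d,\qquad m+(d-2)m>0 .
\]
These hold; for the second one, use $\frac{d-2}d\ge\frac13>\frac{m-1}{m^2}$. Hence any $\beta$ slightly smaller than $d$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y$ in the set of full measure on which \eqref{I} holds for all rational $\tau$ with $B\le2n$, and \eqref{II} holds for all rational admissible $\tau$. The sets $\U_y(\tau)$ decrease with $\tau$, the function $D$ is continuous, and $\dim_H\U_y(\tau)\ge m(n-1)$ for all $\tau$.

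If $m\le4n$, then $B\le2n$ for all $\tau$ by \eqref{eq:B}, which gives (iii). Admissible exponents also satisfy $B\le2n$, so $\dim_H\U_y(\tau)=D(\tau)$ on every open interval of admissible exponents. By Lemma~\ref{lem:adm}, this gives (i) and (ii) for $\tau<1+n/m$. Finally, letting admissible exponents increase to $1+n/m$ shows that $\dim_H\U_y(\tau)\le m(n-1)$ for all $\tau\ge1+n/m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agg} G. Aggarwal, \emph{Dimension bounds for singular affine forms}, arXiv:2501.01713.

\bibitem{BL} Y. Bugeaud and L. Liao, \emph{Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions}, Ergodic Theory Dynam. Systems 36 (2016), 1--22.

\bibitem{Cas} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{Cheung} Y. Cheung, \emph{Hausdorff dimension of the set of singular pairs}, Ann. of Math. 173 (2011), 127--167.

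\bibitem{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. 437 (2024), 109435.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. A. Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. 133 (2017), 253--277.

\bibitem{KL} D. H. Kim and L. Liao, \emph{Dirichlet uniformly well-approximated numbers}, Int. Math. Res. Not. (2019), arXiv:1508.00520.

\bibitem{KK} T. Kim and W. Kim, \emph{Hausdorff measure of sets of Dirichlet non-improvable affine forms}, Adv. Math. 403 (2022), arXiv:2006.05727.

\bibitem{KN} T. Kim and V. Neckrasov, \emph{Twisted Diophantine approximation II: Uniform theory}, arXiv:2609.36412.

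\bibitem{KW} D. Kleinbock and N. Wadleigh, \emph{An inhomogeneous Dirichlet theorem via shrinking targets}, Compos. Math. 155 (2019), 1402--1423.

\bibitem{LPR} G. Lamprinakis, T. Persson and A. Rodriguez Sponheimer, \emph{On uniform recurrence for hyperbolic automorphisms of the $2$-dimensional torus}, arXiv:2402.00690.

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mir} S. Mirzadeh, \emph{Infinitely badly approximable and singular affine forms}, arXiv:2612.10108.

\bibitem{Mui} R. J. Muirhead, \emph{Aspects of multivariate statistical theory}, Wiley, 1982.

\bibitem{Sch} J. Schleischitz, \emph{Metric results on inhomogeneously singular vectors}, arXiv:2201.01527.

\end{thebibliography}

\end{document}
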